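# Summation of All Periodic Orbits on the Free Elastic Hemisphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the in-plane vibrations of a free hemispherical shell exactly and sum its ray-splitting periodic orbits in closed form. The resulting trace formula gives the number of levels below any frequency with a bounded error. It determines the shape of the level clusters. It also reveals a much denser kind of cluster, whose existence depends on the arithmetic of the ratio of the sound speeds. For Poisson ratio 1/3 there are exactly degenerate levels of unbounded multiplicity. We extend the exact count to the shell with bending, and prove that the flexural and in-plane orbit sums add to leading order when their wavelengths are comparable.

---

If all rays of a wave system are periodic, the orbits enter the level density at the same order as the Weyl term, and the levels bunch. The scalar hemisphere is the standard example [1]. The general theory of Safarov and Vassiliev [2] gives a counting function with an oscillating second term. In two dimensions, at dimensionless frequency $z$, its remainder is $o(z)$. Ivrii [3] obtains sharper remainders for Schrödinger operators under non-degeneracy conditions, and also treats two periodic flows coupled at an interface. Even without ray splitting, his estimate for nearly grazing rays is $O(z^\delta)$, and he leaves $O(1)$ open. For elasticity, the explicit two-term law [4] assumes that periodic rays are negligible, which excludes the hemisphere.

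How precisely do periodic orbits fix the spectrum when the rays also split? The free hemispherical shell is the natural test. Niordson [5] found clusters in its spectrum numerically. Avlund, Ellegaard, Oxborrow, Guhr and Søndergaard [6] measured them and derived a trace formula over longitudinal (L) and transverse (T) geodesic segments. Their formula is a leading-order series with numerically computed amplitudes and no error estimate. It omits edge waves and treats flexural motion separately.

Here we pursue three aims. The first is to sum that series and prove that the remainder is $O(1)$, the best possible order, with grazing rays, critical rays and edge waves included. The result is Eqs. (10) and (11). The second is to classify the clusters. A window of the order of the mean level spacing turns out to hold of order $\sqrt z$ levels at an ordinary peak, and $2z/\kappa$ levels at a resonance between the two polarizations, where $\kappa=c_L/c_T$. The third is to include bending and its coupling to the in-plane field. We know of no earlier derivation of these results.

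We take the unit hemisphere $0\le\theta\le\pi/2$ and set $z=\omega R/c_T$. The Poisson ratio satisfies $0<\nu<1/2$, so that $\kappa^2=2/(1-\nu)>2$. A tangential displacement $\mathbf u$ with strain $\varepsilon(\mathbf u)$ has the energy

$$
E[\mathbf u]=\int\mathcal A(\varepsilon(\mathbf u)),\qquad \mathcal A(e)=(\kappa^2-2)|\operatorname{tr}e|^2+2|e|^2 . \tag{1}
$$

The stress is $\sigma=(\kappa^2-2)(\operatorname{tr}\varepsilon)\mathbf 1+2\varepsilon$. The modes solve $-\operatorname{div}\sigma=z^2\mathbf u$ with $\sigma_{\theta\theta}=\sigma_{\theta\phi}=0$ at the equator. This is the in-plane problem of Ref. [6] with the curvature terms kept. Let $N(z)$ be the number of levels below $z$, counted with multiplicity. Constants in the in-plane estimates depend only on $\nu$, unless stated otherwise.

If $\Delta Y=-pY$, the operator $-\operatorname{div}\sigma$ multiplies $\nabla Y$ by $\kappa^2p-2$, and the rotated gradient $\operatorname{rot}Y$ by $p-2$. We therefore define degrees $l_L,l_T>0$ by

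$$
\kappa^2l_L(l_L+1)=l_T(l_T+1)=\Lambda\equiv z^2+2 . \tag{2}
$$

We write $a_j=l_j+1/2$ and $l_j=n_j+x_j$, with integer part $n_j$. The degrees are assumed non-integer; the remaining frequencies are reached by one-sided limits.

The regular solutions with azimuthal number $m\ge0$ are

$$
u_\theta=\Big(f'+\frac{mg}{\sin\theta}\Big)e^{im\phi},\qquad u_\phi=i\Big(\frac{mf}{\sin\theta}+g'\Big)e^{im\phi},
$$

where $f\propto P_{l_L}^{-m}(\cos\theta)$ and $g\propto P_{l_T}^{-m}(\cos\theta)$. Negative $m$ follow by reflection. At the equator, Legendre's equation gives

$$
\sigma_{\theta\theta}=(2m^2-\Lambda)f+2mg',\qquad -i\sigma_{\theta\phi}=2mf'+(2m^2-\Lambda)g , \tag{3}
$$

with the factor $e^{im\phi}$ suppressed. The equatorial values $f'=(\Lambda-2m^2)/\Lambda$ and $g=2m/\Lambda$ select the solution $\mathbf u_m$ with $u_\theta=1$ and $\sigma_{\theta\phi}=0$. Its normal stress is the edge stiffness

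$$
Z_m=\frac1\Lambda\Big[4m^2D_T-\frac{(\Lambda-2m^2)^2}{D_L}\Big], \tag{4}
$$

where $D_L=f'/f$ and $D_T=g'/g$ at the equator.

The sign of $Z_m$ counts the levels, by an argument of the type used by Friedlander [7]. Compare the free edge with the sliding edge, on which $u_\theta=0$ is imposed. Sliding fields extend to mirror-symmetric fields on the sphere. Their modes are thus $\nabla Y_{lm}$ with $l-m$ even and $\operatorname{rot}Y_{lm}$ with $l-m$ odd, for $l\ge1$.

In the sector $m$, every field is a sliding field plus a multiple of $\mathbf u_m$. By Green's formula the two parts are orthogonal in the form $E[\mathbf u]-z^2\|\mathbf u\|^2$, whose value on $\mathbf u_m$ is $2\pi Z_m$. The numbers of negative directions add. Hence, exactly,

$$
N(z)=\frac{(n_L+1)(n_L+2)}2-1+\frac{n_T(n_T+1)}2+\#\{m\in\mathbb Z:\ Z_{|m|}<0\}. \tag{5}
$$

Korn's inequality gives $m^2\|\mathbf u\|^2\le \mathrm{const}\,(E[\mathbf u]+\|\mathbf u\|^2)$ in the sector $m$. For $z\ge1$, only $|m|\le Cz$ can therefore contribute.

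The equatorial values of the Legendre functions, Eqs. (14.5.1) and (14.5.2) of Ref. [8], yield

$$
D_j=\gamma(m+a_j)\,\gamma(m-a_j),\qquad \gamma(x)=\sqrt2\,\frac{\Gamma(x/2+3/4)}{\Gamma(x/2+1/4)} . \tag{6}
$$

Such ratios also govern the scalar Robin hemisphere [9]. Stirling's formula gives $\gamma(x)=\sqrt x\,[1+O(|x|^{-2})]$ for large $x$ with $\operatorname{Re}x\ge0$. The reflection formula gives $\gamma(-x)=\gamma(x)\tan(\pi/4-\pi x/2)$. Put

$$
q_j=\gamma(m+a_j)\gamma(|m-a_j|),\qquad t_j=\tan\frac{\pi(l_j-m)}2,\qquad F_m=\frac{(\Lambda-2m^2)^2}{4m^2q_Lq_T}.
$$

Then $D_j=-q_jt_j$ for $m<a_j$, and $D_j=q_j>0$ otherwise. For $m\ge1$ we obtain

$$
Z_m<0\iff\begin{cases}F_m/t_L<t_T,& m<a_L,\\ F_m>-t_T,& a_L\le m<a_T,\\ F_m>1,& m\ge a_T.\end{cases} \tag{7}
$$

The three ranges describe mode conversion, total reflection and edge waves. The phases $t_j$ are exact, and they depend on $m$ only through its parity.

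The ray limit of $F_m$, with $b=a_T$ and $s=m/b$, is

$$
F(s)=\frac{(1-2s^2)^2}{4s^2\sqrt{|1-s^2|\,|\kappa^{-2}-s^2|}} . \tag{8}
$$

In the variable $X=s^{-2}$,

$$
\frac{d\ln F}{dX}=\frac{2X^2-(3\kappa^2-1)X+2\kappa^2-2}{2(X-1)(X-2)(X-\kappa^2)} . \tag{9}
$$

The numerator is positive at $X=0$ and negative at $X=1$ and $X=\kappa^2$. So $\ln F$ has exactly two critical points, both non-degenerate minima, at $s_*<1/\kappa$ and $s_{**}>1$. The function $F$ diverges at $s=0,1/\kappa,1$, has a double zero at $1/\sqrt2$, and tends to 1 at infinity. It has six intervals of monotonicity. For $s>1$ it exceeds 1 exactly up to a point $s_R$. The condition $F(s_R)=1$ is Rayleigh's equation, so $s_R=c_T/c_R$.

We claim that sums over $m$ can be replaced by integrals at a bounded cost. Let $y>0$ and let $J\subset(0,C]$ be an interval. Then the number of $m$ of given parity with $m/b\in J$ and $F_m<y$ equals $b/2$ times the length of $\{s\in J:F(s)<y\}$, up to an error bounded independently of $z$, $y$ and $J$. The same holds with the inequalities reversed.

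To prove this, let $d$ be the distance from $m$ to $\{b/\kappa,b/\sqrt2,b\}$. Let $d'\le d$ be the distance to this set enlarged by $\{0,bs_*,bs_{**}\}$. Since $\Lambda=b^2-1/4$ and $a_L^2=b^2/\kappa^2+O(1)$, Stirling's formula gives, for $d\ge2$,

$$
\ln F_m-\ln F(m/b)=O(d^{-2})+O\big((bd)^{-1}\big)=O(d^{-2}).
$$

By Eq. (9), the derivative of $\ln F$ has simple poles and simple zeros, so

$$
\Big|\frac{\partial}{\partial m}\ln F(m/b)\Big|\ge \mathrm{const}\,\frac{d'}{d^2}.
$$

Once $d'$ exceeds a fixed constant, a unit step in $m$ changes $\ln F$ by more than the error. Then $F_m$ lies strictly between $F((m-1)/b)$ and $F((m+1)/b)$. On each interval of monotonicity, $F_m$ and $F(m/b)$ therefore lie on the same side of $y$ for all but boundedly many $m$. This proves the claim.

Only two distribution functions are now needed:

$$
A(y)=\big|\{0<s<1/\kappa:\ F(s)<y\}\big|,\qquad B(y)=\big|\{1/\kappa<s<1:\ F(s)<y\}\big| .
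$$

Each set is an interval or empty. The endpoints solve $F^2=y^2$, a quartic equation in $s^2$, so $A$ and $B$ are expressible by radicals.

Let $\tau_j=\tan(\pi x_j/2)$ and $\tau=\tau_L\tau_T$. Let $\chi=1$ if $n_L+n_T$ is even, and $\chi=0$ otherwise. We have $t_j=\tau_j$ for even $n_j-m$, and $t_j=-1/\tau_j$ for odd $n_j-m$. Summed over both parities, the three conditions in Eq. (7) hold on sets of length

$$
\frac1\kappa+\chi\,[A(\tau)-A(1/\tau)],\qquad 2-\frac2\kappa-B(1/\tau_T),\qquad 2(s_R-1).
$$

In the first range with $\chi=0$, for instance, one parity always satisfies the condition and the other never does. With both signs of $m$, the claim turns each length into a count on multiplication by $b$. The remaining terms of Eq. (5) equal

$$
\tfrac12(a_L^2+a_T^2)+a_L(1-x_L)-a_Tx_T+O(1).
$$

Both $a_T$ and $\kappa a_L$ equal $z+O(1/z)$. We arrive at our main result: uniformly for $z\ge1$,

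$$
\boxed{N(z)=\tfrac12(1+\kappa^{-2})\,z^2+z\,Q(l_L,l_T)+O(1),} \tag{10}
$$

$$
\boxed{Q=2s_R-\frac{x_L}\kappa-x_T-B(1/\tau_T)+\chi\,[A(\tau)-A(1/\tau)].} \tag{11}
$$

The remainder cannot be $o(1)$, because $N$ has integer steps at points where $Q$ is continuous.

To see that $Q$ is the sum over periodic orbits, put $\xi_j=e^{i\pi(l_j-m)}$ and

$$
W=\frac{1-\xi_T}{1+\xi_T}+\begin{cases}F\,(1+\xi_L)/(1-\xi_L),& s<1/\kappa,\\ -iF,& 1/\kappa<s<1.\end{cases}
$$

In the two ranges, $W$ equals $i(F/t_L-t_T)$ and $-i(F+t_T)$. The indicator of condition (7), with $F$ in place of $F_m$, is thus $1/2-(\arg W)/\pi$. Summed over the parities, $\arg(1-\xi_L)$ and $\arg(1+\xi_T)$ give $\pi(x_L-1/2)$ and $\pi(x_T-1/2)$. These arguments combine through

$$
(1-\xi_L)(1+\xi_T)W=(1+F)\,[1+r(\xi_L+\xi_T)+\xi_L\xi_T]
$$

in the first range, and through

$$
(1+\xi_T)W=(1-iF)\,[1-e^{2i\vartheta}\xi_T]
$$

in the second. Here $r=(F-1)/(F+1)$ is, up to sign, the classical reflection coefficient, and $\vartheta=\arctan F$. The square brackets are the determinants of scattering quantization [10].

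For $|\xi_j|<1$ all factors on the left have positive real part. There is thus no branch ambiguity, and the arguments stay bounded as $|\xi_j|\to1$. We write the first bracket as $(1+r\xi_L)(1+r\xi_T)+(1-r^2)\xi_L\xi_T$ and expand the logarithms. The parity sum removes orbits with an odd number of arcs. In the sense of Abel summation,

$$
Q=\bar Q+\frac2\pi\operatorname{Im}\sum_{\substack{n,n'\ge0\\ n+n'=2,4,\dots}}C_{nn'}\,e^{i\pi(nl_L+n'l_T)} . \tag{12}
$$

The amplitudes of the families $L^nT^{n'}$ are

$$
C_{n0}=\frac1n\int_0^{1/\kappa}r^n\,ds,\qquad C_{0n}=C_{n0}+\frac1n\int_{1/\kappa}^1e^{2in\vartheta}\,ds,
$$

$$
C_{nn'}=\sum_{j\ge1}\frac1j\binom{n-1}{j-1}\binom{n'-1}{j-1}\int_0^{1/\kappa}(r^2-1)^j\,r^{n+n'-2j}\,ds\qquad(n,n'\ge1).
$$

This is the orbit series of Ref. [6] in integrated form, with all amplitudes explicit. Similar binomial sums occur for graphs and one-dimensional ray splitting [11]. The constant term is

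$$
\bar Q=2s_R+\frac1{2\kappa}-\frac32+\frac2\pi\int_{1/\kappa}^1\arctan F\,ds .
$$

It equals the free-boundary Weyl coefficient of Refs. [2, 4] times the perimeter $2\pi$, which is an independent check of Eq. (11).

What do the clusters look like? Between integer values of the degrees only the last term of Eq. (5) changes, so levels are counted by the increments of the $A$ and $B$ terms. Expanding $F$ at $s=0$, $s_*$ and $1/\sqrt2$ gives their three square-root singularities:

$$
\begin{aligned}
1/\kappa-A(y)&\simeq\sqrt{\kappa/(4y)},&& y\to\infty,\\
A(y)&\simeq\sqrt{8\,(y-F(s_*))/F''(s_*)},&& y\downarrow F(s_*),\\
B(y)&\simeq\nu^{1/4}\sqrt{y/2},&& y\downarrow0 .
\end{aligned} \tag{13}
$$

The critical and grazing directions $s=1/\kappa$ and $s=1$ only add terms of order $y^{-2}$ at large $y$, and cause no peaks.

The level density thus has three kinds of one-sided inverse square-root peaks. Normal incidence produces peaks at integer $l_L$ and integer $l_T$. The direction $s_*$ produces mixed peaks at $\tau=F(s_*)^{\pm1}$ when $\chi=1$. For $\nu=1/3$ one finds $F(s_*)=\sqrt3/2$. Finally, T rays at $45^\circ$ produce a peak just below every integer $l_T$.

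In particular, if $l_L$ keeps a fixed distance from the integers, the number of levels with $n-\epsilon<l_T<n$ is

$$
z\,\frac{\sqrt{\pi\epsilon}}2\Big(\nu^{1/4}+\chi\sqrt{\frac{\kappa}{2\tau_L}}\Big)+O(z\epsilon+1). \tag{14}
$$

These peaks recur with the spacing of the purely transverse orbits, which is the spacing reported in Ref. [6]. Because the remainder is bounded, Eq. (14) resolves them for all $z^{-2}\ll\epsilon\ll1$, far below the mean level spacing, which is of order $1/z$.

Stronger clustering can occur only near *resonance points*, where $l_L$ and $l_T$ are integers of opposite parity. Indeed, by Eq. (13), $A(y)$ and $B(y)$ are Hölder continuous with exponent $1/2$ as functions of $\arctan y$. On the square $0\le x_L,x_T\le1$, the function $\arctan\tau$ is Lipschitz away from the corners $(0,1)$ and $(1,0)$. For $\chi=1$ these corners are the resonance points. The values $A(\infty)=1/\kappa$ and $B(\infty)=1-1/\kappa$ show that $Q$ is continuous across the sides of the squares. Hence a frequency window of width $\epsilon\le1$, at a fixed distance from resonance, holds

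$$
O(z\sqrt\epsilon+1) \tag{15}
$$

levels. When both degrees increase through a resonance point, however, $Q$ jumps by $2/\kappa$.

This jump has an exact counterpart. Let $1\le n<n'$ be integers with $n'-n$ odd. Then *the closed interval between*

$$
z_L=\sqrt{\kappa^2n(n+1)-2}\quad\text{and}\quad z_T=\sqrt{n'(n'+1)-2} \tag{16}
$$

*contains at least $2n+1$ levels.* For the proof, fix $|m|\le n$. If $n-m$ is even, both $\nabla Y_{nm}$ and $\operatorname{rot}Y_{n'm}$ are sliding modes. If $n-m$ is odd, both are modes of the mirror-antisymmetric problem, whose constraint is $u_\phi=0$ at the edge. Either constraint has codimension one in the sector. By the min-max principle a free level lies between the two frequencies, and there are $2n+1$ such sectors.

The width of the interval is $|\kappa(n+\frac12)-(n'+\frac12)|+O(1/n)$. Suppose first that $\kappa$ is irrational. For irrational $\alpha$ and real $\alpha'$, the inequality $|n\alpha-j-\alpha'|<3/n$ has integer solutions with arbitrarily large $n$ (Theorem 440 of Ref. [12]). Choosing $\alpha=(\kappa-1)/2$, $\alpha'=(3-\kappa)/4$ and $n'=n+2j+1$ gives width $O(1/n)$.

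Now let $\kappa=\kappa_1/\kappa_2$ in lowest terms. The equation $\kappa(2n+1)=2n'+1$ requires $2n+1=j\kappa_2$ and $2n'+1=j\kappa_1$ with $j$ odd. It has solutions with odd $n'-n$, and then infinitely many, exactly when $\kappa_1-\kappa_2\equiv2\pmod 4$. Otherwise $|\kappa a_L-a_T|\ge1/(2\kappa_2)$ at every resonance point, whereas $\kappa a_L-a_T\to0$ as $z\to\infty$. In that case Eq. (15) applies at all high frequencies.

We have proved a dichotomy. *If $\kappa$ is irrational, or if $\kappa_1-\kappa_2\equiv2\pmod4$, there are arbitrarily high windows of width $O(1/z)$ holding at least $2z/\kappa-O(1)$ levels. For every other $\kappa$, windows of that width hold only $O(\sqrt z)$ levels.*

For $\nu=1/3$, close to the value for aluminum, the interval can shrink to a point. Here $\kappa^2=3$, and $z_L=z_T$ is the Pell equation $(2n'+1)^2-3(2n+1)^2=-2$. It is solved by

$$
2n'+1+(2n+1)\sqrt3=(1+\sqrt3)(2+\sqrt3)^j .
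$$

Both coefficients, and hence $n'-n$, obey $y_{j+1}=4y_j-y_{j-1}$. So the coefficients stay odd, and $n'-n=0,1,4,15,\dots$ is odd for odd $j$. This gives

$$
(n,n')=(1,2),\ (20,35),\ (285,494),\dots
$$

Each pair yields a level of multiplicity at least $2n+1$, and Eq. (10) shows that the multiplicity is $2n+O(1)$. The level $z^2=1258$, for example, is at least 41-fold degenerate, although the symmetry of the shell forces only doublets.

We finally restore the normal displacement $w$ of a shell of thickness $h$. We use the Kirchhoff–Love energy

$$
E_{\rm shell}=\int\big[\mathcal A(\varepsilon(\mathbf u)+w\mathbf 1)+\eta^2\mathcal A(\nabla\nabla w+w\mathbf 1)\big],\qquad \eta=\frac h{\sqrt{12}\,R}, \tag{17}
$$

with mass form $\|\mathbf u\|^2+\|w\|^2$. Its bending strain differs from Koiter's by a multiple of the membrane strain, a standard freedom of the theory [13]. Define the flexural wave number by $k^2=z/(\kappa\eta)$. We consider a sequence of shells with $z\to\infty$ and $k/z\to\mu$, where $0<\mu<\infty$ and $\mu\ne1/\kappa$. All wavelengths are then comparable, as in the experiment [6].

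The T waves are unchanged. A field $(\mathbf u,w)=(\alpha\nabla Y,w_0Y)$ with $\Delta Y=-pY$ is a solution if

$$
(\kappa^2p-\Lambda)\alpha=cw_0,\qquad(\beta(p)-z^2)w_0=cp\alpha, \tag{18}
$$

where $c=2\kappa^2-2$ and $\beta(p)=2c+\eta^2(p-2)[\kappa^2(p-2)+2]$. With $P=p/z^2$, the determinant condition reads

$$
(\kappa^2P-1)(P^2z^4/k^4-1)=O(z^{-2}).
$$

For large $z$ it has three simple real roots: $p_L=\Lambda/\kappa^2+O(1)$, a flexural root $p_F=k^2+O(1)$, and an evanescent root $p_E=-k^2+O(1)$. We denote their amplitudes by $(\alpha_j,w_j)$, set $l_j(l_j+1)=p_j$, and take $D_j$ from Eq. (6).

The comparison problem now has two constraints, $u_\theta=\partial_\theta w=0$. We prescribe $(U_1,U_2)=(u_\theta,\partial_\theta w)$ at the edge, and require the tangential stress and the Kirchhoff shear force to vanish. Let $y_j$ be the equatorial slope of the $j$th Legendre function. These conditions become $g=2mU_1/\Lambda$ and

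$$
\sum_j\alpha_jy_j=\frac{\Lambda-2m^2}\Lambda U_1,\qquad\sum_jw_jy_j=U_2,\qquad\sum_j[\kappa^2(p_j-2)+2m^2]w_jy_j=0 . \tag{19}
$$

The $j$th wave contributes $-v_jy_j/D_j$ to the pair formed by the normal stress and the bending moment, where

$$
v_j=\big((\Lambda-2m^2)\alpha_j,\ \ \eta^2[\kappa^2(p_j-2)+2-2m^2]w_j\big)^{\mathsf T}.
$$

Equation (19) implies

$$
v_j\cdot U=\sum_iy_i\big\{\Lambda\alpha_i\alpha_j+\eta^2[\kappa^2(p_i+p_j-4)+2]w_iw_j\big\}.
$$

Subtracting the relations $\beta(p)-z^2=c^2p/(\kappa^2p-\Lambda)$ for two different roots shows that the braces vanish for $i\ne j$. For $i=j$ they equal $e_j=\Lambda\alpha_j^2+\beta'(p_j)w_j^2$, which is nonzero at a simple root. So Eq. (19) has the unique solution $y_j=v_j\cdot U/e_j$, and the edge stiffness is the matrix

$$
\mathsf Z_m=\frac{4m^2D_T}\Lambda\begin{pmatrix}1&0\\0&0\end{pmatrix}-\sum_{j=L,F,E}\frac{v_jv_j^{\mathsf T}}{e_jD_j}. \tag{20}
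$$

On the full sphere, the symmetric $2\times2$ form belonging to Eq. (18) is negative definite at small $p$ and positive definite at large $p$. It loses one negative direction at each of $p_L$ and $p_F$. The argument leading to Eq. (5) therefore gives, again exactly,

$$
N_{\rm shell}(z)=\sum_{j=L,F}\frac{(n_j+1)(n_j+2)}2-1+\frac{n_T(n_T+1)}2+\sum_{m\in\mathbb Z}\operatorname{neg}\mathsf Z_{|m|}, \tag{21}
$$

where $\operatorname{neg}$ counts negative eigenvalues. Korn's inequality and $\eta^2m^4\|w\|^2\le\mathrm{const}\,(E_{\rm shell}+\|w\|^2)$ restrict the sum to $|m|\le Cz$.

To evaluate it, pass to a subsequence along which $l_L,l_T,l_F$ converge modulo 2. Suppose first that no limit is an integer. Normalize $\alpha_L=w_F=w_E=1$. Then Eq. (18) gives

$$
w_L=O(1),\qquad \alpha_{F,E}=O(z^{-2}),\qquad e_L=\Lambda+O(1),\qquad e_{F,E}\simeq\pm2\eta^2\kappa^2k^2 .
$$

If $m/z$ stays away from the turning points, all $D_j$ are of order $z$. The entry $\mathsf Z_{11}$ is then the in-plane stiffness (4) up to $o(z)$, and $\mathsf Z_{12}=O(1/z)$. With $\zeta=m/k$, the entry $z\mathsf Z_{22}$ tends to a positive multiple of $1+G/t_F$ for $\zeta<1$, and of $1-G$ for $\zeta>1$. Here

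$$
G(\zeta)=\left(\frac{1-(1-\nu)\zeta^2}{1+(1-\nu)\zeta^2}\right)^2\sqrt{\frac{1+\zeta^2}{|1-\zeta^2|}} . \tag{22}
$$

Multiplying $\mathsf Z_m$ on both sides by $\operatorname{diag}(z^{-1/2},z^{1/2})$ preserves the number of negative eigenvalues. For each parity, the result converges to a nonsingular diagonal matrix, locally uniformly off finitely many values of $m/z$. The two diagonal entries can therefore be counted separately, with error $o(z)$. This gives

$$
N_{\rm shell}(z)=\tfrac12(1+\kappa^{-2})z^2+zQ(l_L,l_T)+\tfrac12k^2+kQ_F+o(z), \tag{23}
$$

$$
Q_F=1-x_F+\big|\{0<\zeta<1:\ G>\cot(\pi x_F/2)\}\big|+2\,\big|\{\zeta>1:\ G>1\}\big| .
$$

Integer limits are covered by monotonicity. Raise one degree $l_j$ slightly, but only where it enters $t_j$ and $n_j$. This changes $\mathsf Z_m$ by a matrix of rank at most one. If no pole is crossed, the change is negative semidefinite, since $e_L,e_F>0$. If a pole is crossed, $\operatorname{neg}\mathsf Z_m$ drops by at most one while the sector gains one comparison mode. So the right side of Eq. (21) cannot decrease.

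The true count thus lies between those obtained by shifting all three degrees by $-\delta$ and by $+\delta$, to which the previous argument applies. We now let $\delta\to0$, using that $Q_F$ is continuous and periodic in $l_F$. This proves Eq. (23) whenever $(l_L,l_T)$ keeps a fixed distance from the resonance points. The degrees may be taken from Eq. (2) and from $l_F=k-1/2$, since the corrections are $O(1/z)$.

Equation (23) has two consequences. Applied on both sides of a resonance, it shows that the dense clusters survive the coupling to bending: $2z/\kappa+o(z)$ levels lie in a window whose width tends to zero. It also locates the flexural levels at $\cot(\pi x_F/2)=G(\zeta)$, with $\zeta$ uniformly distributed on $(0,1)$. For $\nu=1/3$, the function $G$ falls from 1 to its minimum $2-\sqrt3=\cot(5\pi/12)$ at $\zeta^4=3/4$. It then rises, and is still below 1 at $\zeta=0.99$. Asymptotically, more than 99% of the flexural levels therefore lie in the band $1/2<x_F<5/6$, with a peak at each end.

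To conclude, the periodic orbits of the free elastic hemisphere can be summed completely, and they fix the in-plane counting function to within a bounded number of levels. The closed form gives the positions and shapes of the clusters and predicts resonant clusters controlled by the ratio of the sound speeds. For the shell with bending we obtained an exact count and the leading orbit term, but only an $o(z)$ remainder. We have made no comparison with measured spectra. Finite thickness will shift the resonances and in general lift the exact degeneracies, so an experiment should look for very narrow groups of levels.
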